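\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Sp}{\mathcal{S}'}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

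\title[Sharp conditions for reversibility]{Sharp conditions for the reversibility of stationary measures of the critical Ornstein--Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Langevin dynamics of the harmonic crystal on $\Z^d$ with unbounded conductances. Deuschel, K\"oppl, Steenbeck and Worschech showed that all tempered stationary measures are reversible if the conductances are $O(|x|^{2-\epsilon})$. We obtain this conclusion from a Liouville property of the associated random walk, which is also necessary in dimension one. It follows that $o(|x|^2)$ suffices, and we determine exactly which monotone growth bounds do. For ergodic random conductances, a moment of order $(d-1)/2$ suffices and no smaller order does; independent conductances need no moment. Finally, we decide whether non-reversibility forces a tempered eigenfunction with purely imaginary eigenvalue. It does for $d=1$, and it does not for $d\ge2$.
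\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given symmetric nearest-neighbour conductances $\omega$ on $\Z^d$ and independent standard Brownian motions $B(x)$, the \emph{critical Ornstein--Uhlenbeck process} is the solution of
\begin{equation}\label{sde}
\dd\phi_t(x)=\sum_{y\sim x}\omega(x,y)\big(\phi_t(y)-\phi_t(x)\big)\dd t+\sqrt2\dd B_t(x).
\end{equation}
The Gibbs measures of the Gaussian free field with these conductances are reversible for \eqref{sde}. We ask when there are no other stationary measures on fields of polynomial growth.

Put $\pi(x):=\sum_{y\sim x}\omega(x,y)$. The main theorem of Deuschel, K\"oppl, Steenbeck and Worschech \cite[Theorem~2.7]{DKSW} says that there are no others if $\pi(x)=O(|x|^{2-\epsilon})$ for some $\epsilon>0$. They give a counterexample with $\pi(x)\asymp|x|^2$, and they treat ergodic random conductances with a moment of order larger than $d/2$, a condition which they do not expect to be optimal. They also characterise non-reversibility by imaginary eigenvalues, under a second moment condition on the measure, and ask whether that condition is needed.

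Our main result replaces the growth bound by a Liouville property. Together with matching examples, it gives the following picture.
\begin{enumerate}[i.]
\item If $\pi(x)=o(|x|^2)$, then every stationary or time-periodic law is a Gibbs measure. More precisely, among conductances satisfying our well-posedness assumption, a non-decreasing bound $a(|x|)$ guarantees this if and only if $\sum_{n\le R}a(n)^{-1/2}$ is not $O(\log R)$.
\item For ergodic random conductances in $d\ge2$, the optimal moment exponent is $(d-1)/2$, and the endpoint is included. For i.i.d.\ conductances no moment is needed.
\item For $d=1$ the Liouville property is necessary and sufficient, and the spectral characterisation holds without a moment condition.
\item For $d\ge2$ the spectral characterisation is false without a moment condition, even for conductances of at most quadratic growth.
\end{enumerate}

\subsection*{Organisation of the manuscript}
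Section~\ref{s:results} contains the precise statements and Section~\ref{s:lit} the earlier work on which we build. Section~\ref{s:roadmap} reduces the main theorem to statements that are proved in Sections~\ref{s:heat}--\ref{s:main}. The growth and moment conditions are treated in Section~\ref{s:sharp}, and the example for item iv is constructed in Section~\ref{s:counter}.

\section{Setting and main results}\label{s:results}

As in \cite{DKSW}, conductances may vanish, but the edges of positive conductance must form exactly one infinite cluster $\Cl$. The system \eqref{sde} is indexed by $\Cl$. The variable speed random walk $(X_t)_{t\ge0}$ on $\Cl$ has generator
\[
Lf(x):=\sum_{y\sim x}\omega(x,y)\big(f(y)-f(x)\big),
\]
which is $-\Delta_\omega$ in the notation of \cite{DKSW}. We write $\mathbf P_x$, $\mathbf E_x$ for its law and expectation, $P_t$ and $p_t(x,y)$ for its semigroup and kernel, and $G:=\int_0^\infty p_t\dd t$ for its Green function.

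Let $\jap x:=(1+|x|^2)^{1/2}$ and $\norm f_N:=\sup_{x\in\Cl}\jap x^{-N}|f(x)|$. A real or complex function is \emph{tempered} if $\norm f_N<\infty$ for some $N$. The real tempered functions form the state space $\Sp$, which carries the product $\sigma$-algebra. We say that $G$ is tempered if $x\mapsto G(x,x)$ is finite and tempered. In that case the Gaussian measures $\Nor(\xi,G)$ with mean $\xi\in\Sp$ live on $\Sp$.

For finite $\Lambda\subset\Cl$, let $G_\Lambda$ be the Green function of the walk killed on leaving $\Lambda$. A law $\nu$ is a \emph{Gibbs measure} if, for every such $\Lambda$, the field given its values outside $\Lambda$ is Gaussian, with covariance $G_\Lambda$ and with the harmonic extension of these values as its mean. These are the DLR equations for the Hamiltonian $\frac12\sum_{\{x,y\}}\omega(x,y)(\phi(x)-\phi(y))^2$.

\subsection{Well-posedness}
The random conductances below can grow faster than $|x|^2$. We therefore work under a weaker assumption than the quadratic bound of \cite{DKSW}.

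\begin{assumption}[Polynomial moments]\label{A}
The walk does not explode, and for every $N$ there is an $M$ such that
\[
\mathbf E_x\Big[\sup_{s\le t}\jap{X_s}^N\Big]\le M\e^{Mt}\jap x^M,\qquad x\in\Cl,\ t\ge0.
\]
\end{assumption}

Under this assumption \eqref{sde} defines a Markov process on $\Sp$, see Lemma~\ref{l:wellposed}. We denote its semigroup by $(T_t)_{t\ge0}$.

\subsection{Stationary iff reversible}
Non-explosion is equivalent to the absence of non-zero \emph{bounded} functions $v\ge0$ with $Lv\ge v$, see \cite[Chapter~7]{KLW}. Our criterion is the tempered version of this classical test.

\begin{assumption}[Tempered Liouville property]\label{L}
The only tempered function $v\ge0$ with $Lv\ge v$ on $\Cl$ is $v=0$.
\end{assumption}

\begin{theorem}\label{t:main}
Suppose that Assumptions~\ref{A} and~\ref{L} hold. For a probability measure $\nu$ on $\Sp$ the following are equivalent.
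\begin{enumerate}[i.]
\item $\nu T_\tau=\nu$ for some $\tau>0$.
\item $\nu$ is stationary for \eqref{sde}.
\item $\nu$ is reversible for \eqref{sde}.
\item $\nu$ is a Gibbs measure.
\end{enumerate}
Such measures exist if and only if $G$ is tempered. They are then the mixtures of the measures $\Nor(\xi,G)$ with $\xi\in\Sp$ and $L\xi=0$.
\end{theorem}

To describe the opposite behaviour, we call $\omega$ \emph{oscillating} if Assumption~\ref{A} holds, $G$ is tempered, and \eqref{sde} has on $\Sp$ both a non-reversible stationary measure and a non-constant time-periodic orbit of laws.

\subsection{The exact growth condition}
Let $a\colon\N_0\to[1,\infty)$ be non-decreasing. We say that $\omega$ is \emph{dominated} by $a$ if $\omega(x,y)\le a(|x|_\infty\wedge|y|_\infty)$ for all $x\sim y$.

\begin{theorem}[Growth]\label{t:growth}
Let $d\ge1$.
\begin{enumerate}[i.]
\item Assumption~\ref{A} holds if $\pi(x)=O(|x|^2)$. Assumption~\ref{L} holds if $\omega$ is dominated by a function $a$ with
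\begin{equation}\label{test}
\limsup_{R\to\infty}\frac1{\log R}\sum_{n\le R}\frac1{\sqrt{a(n)}}=\infty.
\end{equation}
In particular, Theorem~\ref{t:main} applies whenever $\pi(x)=o(|x|^2)$.
\item If \eqref{test} fails, then $a$ dominates strictly positive oscillating conductances on $\Z^d$.
\end{enumerate}
\end{theorem}

\subsection{Random conductances}
We keep the convention that there is almost surely a unique infinite cluster.

\begin{theorem}[Moments]\label{t:random}
Let $d\ge2$.
\begin{enumerate}[i.]
\item Suppose that the conductances are either i.i.d., or translation-invariant and ergodic with $\mathbb E[\omega(x,y)^{(d-1)/2}]<\infty$ for all $x\sim y$. Then Assumptions~\ref{A} and~\ref{L} hold almost surely, so that Theorem~\ref{t:main} applies.
\item There is a translation-invariant ergodic law with
\[
\mathbb P(\omega(x,y)>s)\le Cs^{-(d-1)/2},\qquad s>0,
\]
under which $\omega$ is almost surely oscillating.
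\end{enumerate}
\end{theorem}

The law in part ii has all moments of order less than $(d-1)/2$. In $d=3$, for example, the sharp moment condition is a finite mean.

\subsection{The spectral characterisation}
By an \emph{imaginary mode} we mean a tempered function $h\ne0$ with $Lh=i\theta h$ for some $\theta\in\R\setminus\{0\}$. At quadratic growth, a non-reversible stationary measure with tempered second moments yields an imaginary mode \cite[Theorem~2.10]{DKSW}. The next theorem answers \cite[Question~2.11]{DKSW}, which asks whether the moment condition can be dropped.

\begin{theorem}[Imaginary modes]\label{t:spectral}\leavevmode
\begin{enumerate}[i.]
\item Let $d=1$, let Assumption~\ref{A} hold, and let $G$ be tempered. Then every stationary measure on $\Sp$ is reversible if and only if Assumption~\ref{L} holds, and if and only if there is no imaginary mode.
\item For every $d\ge2$ there are oscillating conductances with $\pi(x)=O(|x|^2)$ that have no imaginary mode.
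\end{enumerate}
\end{theorem}

\begin{remark}
For a single environment in $d\ge2$ we do not obtain a necessary and sufficient criterion; part ii refutes the natural candidate. The examples in Theorems~\ref{t:random} and~\ref{t:spectral} have some vanishing conductances, as the setting permits.
\end{remark}

\section{Related literature}\label{s:lit}

\subsection{Stationary iff reversible}
The problem of showing that stationary measures are Gibbsian without assuming shift-invariance goes back to Holley and Stroock \cite{HS77}; see \cite{BRW} for diffusions. For linear dynamics, the reduction to invariant measures of the deterministic flow comes from \cite{HS78}, and was carried out for \eqref{sde} under quadratic growth in \cite[Propositions~4.1 and~4.2]{DKSW}. We reprove it under Assumption~\ref{A}. The construction of periodic laws from an imaginary mode is also taken from \cite{DKSW}. The proof of reversibility given there uses that $P_t$ grows polynomially in $t$ on weighted spaces, and this is where the $\epsilon$ enters. We use no such bound.

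\subsection{Invariant measures of linear operators}
The spectral characterisation in \cite{DKSW} rests on a theorem of Flytzanis \cite{Fly}. For abstract Hilbert space operators, Steenbeck showed that a non-trivial invariant measure need not produce eigenvectors, although it does produce approximate eigenvalues; see \cite[Remarks~7.4 and~7.5]{DKSW}. Theorem~\ref{t:spectral} exhibits the first phenomenon for lattice Laplacians. The idea of playing recurrence against the density of zeros of an entire function of small exponential type is due to Shkarin \cite{Shk}. Localising the spectrum of an orbit with finite logarithmic integral is in the spirit of Lyubich and Matsaev \cite{LM}.

\subsection{Intrinsic metrics}
Caccioppoli inequalities for intrinsic metrics are standard, see \cite[Chapter~12]{KLW}. Andres, Deuschel and Slowik \cite[Theorem~2.4]{ADS} bounded the intrinsic distance from below under a moment of order $p>(d-1)/2$. We use their convexity argument at the endpoint. For i.i.d.\ conductances, the comparison with first passage percolation is as in \cite{BD}.

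\section{Roadmap for the proofs}\label{s:roadmap}

The first step removes the noise. We write $*$ for convolution of measures.

\begin{prop}\label{p:gauss}
Suppose that Assumption~\ref{A} holds, and let $\nu,\varrho$ denote probability measures on $\Sp$.
\begin{enumerate}[i.]
\item If $\nu T_\tau=\nu$ for some $\tau>0$, then $G$ is tempered and $\nu=\varrho*\Nor(0,G)$ for a $P_\tau$-invariant $\varrho$.
\item $\nu$ is a Gibbs measure if and only if $G$ is tempered and $\nu=\varrho*\Nor(0,G)$ for some $\varrho$ with $\varrho(L\xi=0)=1$.
\item Let $G$ be tempered and $\nu=\varrho*\Nor(0,G)$. Then $\nu T_t=(\varrho\circ P_t^{-1})*\Nor(0,G)$. Moreover, $\nu$ is reversible if and only if $\varrho(L\xi=0)=1$.
\item If $G$ is tempered and there is an imaginary mode, then $\omega$ is oscillating.
\end{enumerate}
\end{prop}

Theorem~\ref{t:main} follows at once from this and the next result, which is the core of the paper.

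\begin{theorem}\label{t:heat}
Suppose that Assumptions~\ref{A} and~\ref{L} hold, and let $\tau>0$. Every $P_\tau$-invariant probability measure $\varrho$ on $\Sp$ satisfies $\varrho(L\xi=0)=1$.
\end{theorem}

Such a measure gives a random solution $u$ of the heat equation for all times $t\in\R$. We would like to decompose $u$ into frequencies, but no moments are available. The key observation is that stationarity alone makes the logarithmic integral of $\norm{u(t)}_M$ finite. The Beurling--Malliavin theorem then gives a function $\chi$ of arbitrarily small bandwidth such that $\chi u$ is integrable in time. Assumption~\ref{L} forces the Fourier transform of $\chi u$ to vanish outside a small interval. This is incompatible with the positive density of level crossings of a non-constant stationary process.

We verify both assumptions with an intrinsic metric. Let $\rho$ be the path metric on $\Z^d$ in which the edge $\{x,y\}$ has length $(1+\omega(x,y))^{-1/2}$, and put
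\[
Q_R:=\{|x|_\infty\le R\},\qquad \partial Q_R:=\{|x|_\infty=R\},\qquad D_k:=\rho(Q_{2^k},\partial Q_{2^{k+1}}).
\]

\begin{prop}\label{p:metric}\leavevmode
\begin{enumerate}[i.]
\item If $\{k: D_k\ge r\}$ has positive lower density for some $r>0$, then Assumption~\ref{A} holds.
\item If $\limsup_{R\to\infty}\rho(0,\partial Q_R)/\log R=\infty$, then Assumption~\ref{L} holds.
\end{enumerate}
In particular, both hold if $D_k\to\infty$.
\end{prop}

\subsection*{Notation}
Constants $c,C$ may change from line to line. A time-dependent field $u$ is \emph{locally tempered} if for every compact time interval $I$ there is an $N$ with $\sup_{t\in I}\norm{u(t)}_N<\infty$. Differential equations are understood coordinatewise.

\section{The heat semigroup and well-posedness}\label{s:heat}

\subsection{Well-posedness of the SDE}

\begin{lemma}\label{l:wellposed}
Suppose that Assumption~\ref{A} holds, and let $\xi\in\Sp$.
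\begin{enumerate}[i.]
\item $P_t\xi$ is the unique locally tempered solution of $\partial_tu=Lu$ with $u(0)=\xi$. With $N,M$ as in the assumption,
\begin{equation}\label{forward}
\norm{P_t\xi}_M\le M\e^{Mt}\norm\xi_N.
\end{equation}
\item The unique locally tempered solution of \eqref{sde} with $\phi_0=\xi$ is $P_t\xi+Z_t$, where $Z_t(x):=\sqrt2\sum_y\int_0^tp_{t-s}(x,y)\dd B_s(y)$ has covariance $\int_0^{2t}p_s\dd s$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Ad i.:} The bound is immediate, and conditioning on the first jump gives the equation. If $u$ is a locally tempered solution, then $(u(t-s,X_s))_{s\le t}$ is a local martingale with integrable supremum. Hence $u(t)=P_tu(0)$.

\textit{Ad ii.:} On $\ell^2(\Cl)$ we have $P_t=\e^{-t\Delta}$, where $\Delta\ge0$ is the Friedrichs extension of $-L$. Let $\mu_x$ be its spectral measure at $\mathbf 1_x$. Then
\[
\mathbb E|Z_{t+h}(x)-Z_t(x)|^2=\int\frac{1-\e^{-2\lambda h}+(1-\e^{-\lambda h})^2(1-\e^{-2\lambda t})}{\lambda}\,\mu_x(\dd\lambda)\le3h.
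\]
Since $Z$ is Gaussian, Kolmogorov's criterion gives continuous versions such that $\mathbb E\sup_{t\le T}|Z_t(x)|\le C_T$ for all $x$. Thus $\mathbb E\sup_{t\le T}\norm{Z_t}_{d+1}<\infty$. As $\mathbf 1_x$ lies in the domain of $\Delta$, the stochastic Fubini theorem shows that $Z$ solves \eqref{sde}. Uniqueness follows from part i.
\end{proof}

\subsection{Criteria from the intrinsic metric}

\begin{proof}[Proof of Proposition~\ref{p:metric}]
Extend functions on $\Cl$ by zero. Let $S\subset\Z^d$ and $r,\lambda>0$. Suppose that $U:=\{\rho(\cdot,S)<r\}$ is finite and that $v\ge0$ satisfies $Lv\ge\lambda v$ on $U$. Let $\overline U$ consist of $U$ and its lattice neighbours. The function $g:=(1-\rho(\cdot,S)/r)^+$ satisfies $\omega(x,y)(g(x)-g(y))^2\le r^{-2}$. Summation by parts gives
\[
\sum_xg^2v\,Lv=\sum_{\{x,y\}}\omega(x,y)\Big[v(x)v(y)\big(g(x)-g(y)\big)^2-\big(gv(x)-gv(y)\big)^2\Big],
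\]
and therefore
\begin{equation}\label{cacc}
\sum_Sv^2\le\frac d{\lambda r^2}\sum_{\overline U}v^2.
\end{equation}

\textit{Ad i.:} Given $K\ge1$, choose $\lambda$ with $d/(\lambda r^2)=4^{-K}$. Let $\tau_n$ be the hitting time of $\{|y|_\infty\ge2^n\}$ and $v(y):=\mathbf E_y[\e^{-\lambda\tau_n}]$. For each $k<n$ with $D_k\ge r$, \eqref{cacc} gives $\sum_{Q_{2^k}}v^2\le4^{-K}\sum_{Q_{2^{k+1}}}v^2$. Let $k_0\ge0$ be minimal with $x\in Q_{2^{k_0}}$. There are at least $cn-k_0-C$ such $k$ in $[k_0,n)$. Since $v\le1$, for $n>k_0$ we get
\[
\mathbf P_x(\tau_n\le t)\le\e^{\lambda t}v(x)\le C_K\e^{\lambda t}\jap x^K2^{-(cK-d/2)n}.
\]
Take $cK>N+d/2$, multiply by $2^{nN}$ and sum over $n$.

\textit{Ad ii.:} The balls $B(s):=\{\rho(0,\cdot)\le s\}$ are finite. Let $v\ge0$ be non-zero with $Lv\ge v$. Edges have length at most one, so \eqref{cacc} with $r=\sqrt{2d}$ gives $\sum_{B(s+r+1)}v^2\ge2\sum_{B(s)}v^2$. Hence $\sum_{Q_R}v^2\ge c\,\e^{c\rho(0,\partial Q_R)}$ for large $R$, and $v$ is not tempered.

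The last assertion follows from $\rho(0,\partial Q_{2^n})\ge\sum_{k<n}D_k$.
\end{proof}

\section{Characterisation of stationary and reversible measures}\label{s:gauss}

\begin{proof}[Proof of Proposition~\ref{p:gauss}]
Choose $N$ with $\nu(\norm\phi_N\le N)\ge1/2$. If $\phi(x)$ has under $\nu$ an independent Gaussian summand of variance $\sigma^2$, then its density is at most $(2\pi\sigma^2)^{-1/2}$. It follows that
\begin{equation}\label{variance}
\sigma\le2N\jap x^N.
\end{equation}

\textit{Ad i.:} We may take $\sigma^2=\int_0^{2n\tau}p_s(x,x)\dd s$ in \eqref{variance} for every $n$, so $G$ is tempered. Let $(\phi_n)_{n\in\Z}$ be the stationary chain with kernel $T_\tau$ and marginal $\nu$. The fields $W_n:=\phi_{n+1}-P_\tau\phi_n$ are independent copies of $Z_\tau$, and $(W_k)_{k\ge n}$ is independent of $(\phi_k)_{k\le n}$. The series
\[
Y_n:=\sum_{k\ge0}P_{k\tau}W_{n-1-k}
\]
converges coordinatewise in $L^2$ and has law $\Nor(0,G)$. The $L^2$-norms of its partial sums at $x$ are at most $G(x,x)^{1/2}$, so $P_\tau$ can be applied term by term. This gives $Y_{n+1}=P_\tau Y_n+W_n$. Hence $\xi_n:=\phi_n-Y_n$ is a stationary sequence with $\xi_{n+1}=P_\tau\xi_n$. For every $n\ge0$, the field $\xi_0=P_{n\tau}\xi_{-n}$ is a function of $(\phi_k)_{k\le-n}$. It is therefore independent of $(W_k)_{k\in\Z}$, and so of $Y_0$. Take for $\varrho$ the law of $\xi_0$.

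\textit{Ad ii.:} This is classical \cite[Chapter~13]{Geo}, and we recall the argument. For harmonic $\xi$, the measure $\Nor(\xi,G)$ is Gibbs by the domain Markov property, and mixtures of Gibbs measures are Gibbs. Conversely, under a Gibbs measure we have $\phi=\xi_\Lambda+Y_\Lambda$, where $\xi_\Lambda$ is harmonic in $\Lambda$ and $Y_\Lambda\sim\Nor(0,G_\Lambda)$ is independent of the field outside $\Lambda$. By \eqref{variance}, $G$ is tempered. For $\Lambda\subset\Lambda'$, the field $Y_{\Lambda'}-Y_\Lambda$ has covariance $G_{\Lambda'}-G_\Lambda$. So $Y_\Lambda$ converges coordinatewise in $L^2$ to some $Y\sim\Nor(0,G)$, and $\phi-Y$ is tempered, harmonic and independent of $Y$.

\textit{Ad iii.:} The formula follows from $P_tGP_t+\int_0^{2t}p_s\dd s=G$. The pair $(\phi_0,\phi_t)$ is the sum of $(\xi,P_t\xi)$, with $\xi\sim\varrho$, and an independent centred Gaussian pair. The latter has marginal covariances $G$ and the symmetric cross-covariance $\int_t^\infty p_s\dd s$. It is thus exchangeable, and its characteristic function has no zeros. Hence $\nu$ is reversible if and only if $(\xi,P_t\xi)$ is exchangeable for all $t$. This holds if $\xi$ is almost surely harmonic. Conversely, exchangeability gives $\xi=P_t(P_t\xi)$ almost surely for all rational $t$, so that $L\xi=0$.

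\textit{Ad iv.:} If $Lh=i\theta h$, then $P_t\re h=\re(\e^{i\theta t}h)$ by Lemma~\ref{l:wellposed}. This is a non-constant periodic orbit. Apply part iii to the point mass at $\re h$ and to the uniform measure on the orbit.
\end{proof}

\section{Stationary measures for the heat semigroup}\label{s:main}

Throughout this section, Assumptions~\ref{A} and~\ref{L} are in force.

\subsection{No spectrum off the real axis}
For finite $\Lambda\subset\Cl$, let $\tau_\Lambda$ be the exit time and $L_\Lambda$ the generator with killing outside $\Lambda$. For $y\in\Cl\setminus\Lambda$ and $z\in\CC\setminus(-\infty,0]$, let $H_z^\Lambda(\cdot,y)$ solve $Lh=zh$ in $\Lambda$ with $h=\mathbf 1_y$ outside. This function is holomorphic in $z$, and
\[
H^\Lambda_z(x,y)=\mathbf E_x\big[\e^{-z\tau_\Lambda};\,X_{\tau_\Lambda}=y\big],\qquad\re z>0.
\]

\begin{lemma}[Small exit kernels]\label{l:exit}
For every $x\in\Cl$, $M\ge0$ and compact $\Gamma\subset\CC\setminus(-\infty,0]$,
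\[
\inf_{\Lambda\ni x}\ \sup_{z\in\Gamma}\ \sum_{y\notin\Lambda}|H^\Lambda_z(x,y)|\jap y^M=0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the point $z=1$.} Let $w:=\jap\cdot^N$, with $N$ arbitrary. For finite $D\subset\Cl$, let $v_D$ be the supremum of all functions $0\le f\le w$ with $Lf\ge f$ on $D$. At a vertex $x'$ this inequality reads $(1+\pi(x'))f(x')\le\sum_y\omega(x',y)f(y)$, so $v_D$ satisfies it too. By maximality, $\Lambda:=\{v_D<w\}$ is contained in $D$ and $Lv_D=v_D$ on $\Lambda$. As $D\uparrow\Cl$, the functions $v_D$ decrease to a tempered function $v\ge0$ with $Lv\ge v$, and $v=0$ by Assumption~\ref{L}. So for every $\varepsilon\in(0,1)$ and large $D$ we have $x\in\Lambda$ and
\begin{equation}\label{small}
\sum_{y\notin\Lambda}H^\Lambda_1(x,y)\jap y^N=v_D(x)\le\varepsilon.
\end{equation}

\emph{Step 2: a bound uniform in $\Lambda$.} Let $g:=\int_0^\infty\e^{-t}p_t\dd t$. This kernel is symmetric with row sums one. If $\sigma_y$ is the hitting time of $y$, then $g(x',y)=\mathbf E_{x'}[\e^{-\sigma_y}]\,g(y,y)$. By Assumption~\ref{A} there is a $K$ such that, with probability at least $1/2$, the walk from $y$ stays until time one in a set $B$ with $|B|\le C\jap y^K$. Thus
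\[
\tfrac12(1-\e^{-1})\le\sum_{x'\in B}g(y,x')\le|B|\,g(y,y).
\]
Since $0\le H_1^\Lambda(x',y)\le\mathbf E_{x'}[\e^{-\sigma_y}]\le1$, we obtain $\sum_{x'}H_1^\Lambda(x',y)^2\le1/g(y,y)\le C\jap y^K$. On $\Lambda$ we have
\[
H^\Lambda_z(\cdot,y)=H_1^\Lambda(\cdot,y)+(1-z)(z-L_\Lambda)^{-1}H_1^\Lambda(\cdot,y),
\]
and $L_\Lambda$ is symmetric and non-positive. Hence $|H_z^\Lambda(x,y)|\le C\jap y^K$, uniformly in $\Lambda$ and locally uniformly in $z\in\CC\setminus(-\infty,0]$.

\emph{Step 3: interpolation.} Take $\Lambda$ as in \eqref{small}. On the disc $|z-2|\le1$ we have $|H_z^\Lambda(x,y)|\le H_1^\Lambda(x,y)\le\varepsilon\jap y^{-N}$. Apply the two-constants theorem in a relatively compact subdomain of $\CC\setminus(-\infty,0]$ that contains this disc and $\Gamma$. It gives a $\gamma\in(0,1)$, depending only on $\Gamma$, such that
\[
|H_z^\Lambda(x,y)|\le C\varepsilon^\gamma\jap y^{K-\gamma N},\qquad z\in\Gamma.
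\]
Choose $N$ with $\gamma N>K+M+d$ and let $\varepsilon\downarrow0$.
\end{proof}

\begin{lemma}\label{l:local}
Let $z_0\in\CC$ and $0<r<|\im z_0|$. If $\xi\colon\Cl\to\CC$ satisfies $\norm{(L-z_0)^m\xi}_M\le Cr^m$ for all $m\ge0$, then $\xi=0$. In particular, there is no imaginary mode.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a circle about $z_0$ with radius strictly between $r$ and $|\im z_0|$. For $z\in\Gamma$ put $F_z:=\sum_{m\ge0}(z-z_0)^{-m-1}(L-z_0)^m\xi$. Then $\norm{F_z}_M\le C$, $(z-L)F_z=\xi$ and $\oint_\Gamma F_z\dd z=2\pi i\,\xi$. For finite $\Lambda\ni x$,
\[
F_z(x)=\big((z-L_\Lambda)^{-1}\xi|_\Lambda\big)(x)+\sum_{y\notin\Lambda}H_z^\Lambda(x,y)F_z(y).
\]
The first term is holomorphic inside $\Gamma$ and integrates to zero. By Lemma~\ref{l:exit}, the second can be made uniformly small on $\Gamma$. Hence $\xi(x)=0$.
\end{proof}

\subsection{Growth of stationary orbits}
Let $\varrho$ be $P_\tau$-invariant. By Kolmogorov's extension theorem there is a stationary sequence $(u(n\tau))_{n\in\Z}$ with marginal $\varrho$ and $u((n+1)\tau)=P_\tau u(n\tau)$. Put $u(t):=P_{t-n\tau}u(n\tau)$ for $t\ge n\tau$. Then $\partial_tu=Lu$ on $\R$, and the law of $u$ is invariant under the time shift by $\tau$.

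\begin{lemma}[Finite logarithmic integral]\label{l:log}
Almost surely there is an $M$ with the following property. For every $\delta>0$ there is a $\delta$-Lipschitz function $\Omega\colon\R\to[0,\infty)$ such that
\[
\int_\R\frac{\Omega(t)}{1+t^2}\dd t<\infty\qquad\text{and}\qquad\int_\R\e^{-\Omega(t)}\norm{u(t)}_M\dd t<\infty.
\]
\end{lemma}

\begin{proof}
Fix $N\in\N$, and call $n\in\Z$ \emph{good} if $\norm{u(n\tau)}_N\le N$. The events that $0$ is good exhaust the probability space as $N\to\infty$, so it suffices to argue on one of them. There the good integers are almost surely unbounded in both directions, by Poincar\'e recurrence.

For good $n$ let $\ell_n$ be the distance to the next good integer, and put $\ell_n:=0$ otherwise. The events $\{\ell_{-k}>k\}$, $k\ge0$, are disjoint. By stationarity, $\mathbb E[\ell_0]\le1$. Therefore
\[
\sum_{n\ne0}\mathbb E\Big[1\wedge\frac{\ell_n^2}{n^2}\Big]=\mathbb E\sum_{n\ne0}\Big(1\wedge\frac{\ell_0^2}{n^2}\Big)\le4\,\mathbb E[\ell_0]<\infty.
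\]
It follows that almost surely $\sum_{n\ne0}\ell_n^2/n^2<\infty$, and in particular $\ell_n=o(|n|)$.

Take $M$ from \eqref{forward} and define
\[
\Omega(t):=2\log\Big(1+\frac{\delta|t|}4\Big)+\sup_{n\in\Z}\Big((M+\delta)\tau\ell_n-\frac\delta2|t-n\tau|\Big)^+.
\]
The $n$-th function in the supremum is a tent centred at $n\tau$, of height and width $O(\ell_n)=o(|n|)$. So $\Omega$ is finite and $\delta$-Lipschitz. For large $|n|$, the $n$-th tent contributes $O(\ell_n^2/n^2)$ to the first integral, which is thus finite.

Every $t$ lies in $[n\tau,(n+\ell_n)\tau]$ for some good $n$. There $\norm{u(t)}_M\le MN\e^{M\tau\ell_n}$ by \eqref{forward}, while the $n$-th tent is at least $M\tau\ell_n$. Hence $\e^{-\Omega(t)}\norm{u(t)}_M\le MN(1+\delta|t|/4)^{-2}$.
\end{proof}

\subsection{Stationary orbits are constant}
We use the Beurling--Malliavin multiplier theorem \cite{BM} in the form given in \cite{MNH}: \emph{if $\Omega\colon\R\to[0,\infty)$ is Lipschitz and $\int\Omega(t)(1+t^2)^{-1}\dd t<\infty$, then for every $\delta>0$ there is a non-zero entire function $\chi$ of exponential type at most $\delta$ with $|\chi|\le\e^{-\Omega}$ on $\R$.}

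\begin{proof}[Proof of Theorem~\ref{t:heat}]
Suppose that $\varrho(L\xi\ne0)>0$. Then there are $x\in\Cl$ and $b\in\mathbb Q$ such that $u(\cdot,x)-b$ takes both signs on $[0,\tau]$ with positive probability. By Birkhoff's theorem, with positive probability it takes both signs on $[n\tau,(n+1)\tau]$ for a set of $n\ge0$ of positive density. Fix such a realisation for which Lemma~\ref{l:log} also holds, and replace $u$ by $u-b$. This preserves the heat equation and the conclusion of the lemma, because the function $\e^{-\Omega}$ constructed there is integrable. Now $u(\cdot,x)\not\equiv0$, and for some $\alpha>0$ and all large $T$,
\begin{equation}\label{zeros}
u(\cdot,x)\text{ has at least }\alpha T\text{ zeros in }[0,T].
\end{equation}

Let $\delta>0$, take $\Omega$ from Lemma~\ref{l:log}, and choose $\chi\not\equiv0$ of type at most $\delta$ with $|\chi|\le\e^{-2\Omega}$ on $\R$. The Poisson kernel at $t+is$ gives mass $1/2$ to $[t-|s|,t+|s|]$, and on this interval $\log|\chi|\le-2\Omega(t)+2\delta|s|$. Elsewhere $\log|\chi|\le0$. The Poisson inequality for functions of exponential type therefore gives $\log|\chi(t+is)|\le2\delta|s|-\Omega(t)$. Thus $|\chi(t+\zeta)|\le\e^{3\delta|\zeta|-\Omega(t)}$ for all $\zeta\in\CC$. Cauchy's estimate on a circle of radius $m/(3\delta)$ yields
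\begin{equation}\label{derivatives}
|\chi^{(m)}(t)|\le(9\delta)^m\e^{-\Omega(t)},\qquad m\ge0,\ t\in\R.
\end{equation}

For $\theta\in\R$ define, coordinatewise, $\xi_\theta:=\int_\R\chi(t)\e^{-i\theta t}u(t)\dd t$. Since $\partial_tu=Lu$, integration by parts gives
\[
(L-i\theta)^m\xi_\theta=(-1)^m\int_\R\chi^{(m)}(t)\e^{-i\theta t}u(t)\dd t.
\]
There are no boundary terms, because all the products involved are integrable. By \eqref{derivatives}, $\norm{(L-i\theta)^m\xi_\theta}_M\le C(9\delta)^m$. Lemma~\ref{l:local} shows that $\xi_\theta=0$ for $|\theta|>9\delta$.

So the Fourier transform of the continuous integrable function $\Phi:=\chi\,u(\cdot,x)$ is supported in $[-9\delta,9\delta]$. Hence $\Phi$ extends to an entire function with $|\Phi(\zeta)|\le C\e^{9\delta|\zeta|}$. It is not identically zero, as the zeros of $\chi$ are isolated. By Jensen's formula, $\Phi$ has at most $9\e\delta T+O(\log T)$ zeros in $|\zeta|\le T$. This contradicts \eqref{zeros} when $9\e\delta<\alpha$.
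\end{proof}

\section{Sharp growth and moment conditions}\label{s:sharp}

\subsection{Dimension one}

\begin{proof}[Proof of Theorem~\ref{t:spectral}.i]
By Theorem~\ref{t:main} and Proposition~\ref{p:gauss}.iv, it remains to construct an imaginary mode from a non-zero tempered $v\ge0$ with $Lv\ge v$. At a point where $v>0$, some neighbour has a larger value. After a translation and a reflection we may assume that $0<v(0)<v(1)$. Write $F_f(n):=\omega(n,n+1)(f(n+1)-f(n))$. Then $F_v(n)\ge F_v(n-1)+v(n)$. So $F_v(n)>0$ for all $n\ge0$, and $\N_0\subset\Cl$.

Solve $Lh=ih$ on $\Cl\cap(-\infty,0)$ with $h(0)=1$ and $h$ square summable, using the resolvent of the Dirichlet Laplacian. Extend $h$ to the right by $F_h(n)=F_h(n-1)+ih(n)$. Choose $C$ with $|h(0)|\le Cv(0)$ and $|F_h(0)|\le CF_v(0)$. By induction, $|h|\le Cv$ and $|F_h|\le CF_v$ on $\N_0$. Hence $h$ is tempered.
\end{proof}

\subsection{Deterministic growth bounds}

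\begin{proof}[Proof of Theorem~\ref{t:growth}]
\textit{Ad i.:} Quadratic growth gives $\inf_kD_k>0$, and $\pi(x)=o(|x|^2)$ gives $D_k\to\infty$. Domination by $a$ gives $\rho(0,\partial Q_R)\ge\sum_{n<R}(1+a(n))^{-1/2}$. Now apply Proposition~\ref{p:metric}.

\textit{Ad ii.:} Replace $a(n)$ by $a(n)\wedge(1+n^2)$, for which \eqref{test} still fails. Put $\omega(x,x+e_1):=a(|x_1|\wedge|x_1+1|)$ and give all other edges conductance one. Then $\omega$ is dominated by $a$ and satisfies Assumption~\ref{A}. By monotonicity, $R\,a(R)^{-1/2}\le C\log R$, so $\sum_n1/a(n)<\infty$. Since $G(x,x)$ is the effective resistance from $x$ to infinity, it is bounded.

Let $v$ be the even function of $x_1$ with $v(0)=1$ and $Lv=v$. The ratios $Y_n:=a(n)(v(n+1)-v(n))/v(n)$ satisfy
\[
Y_0=\frac12,\qquad Y_{n+1}=1+\frac{Y_n}{1+Y_n/a(n)}.
\]
If $0\le Y_n\le2\sqrt{a(n)}$, then
\[
0\le Y_{n+1}\le1+2\sqrt{a(n)}-\frac4{1+2/\sqrt{a(n)}}\le2\sqrt{a(n+1)}.
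\]
Hence $1\le v(n+1)/v(n)\le1+2a(n)^{-1/2}$ for all $n\ge0$, and $v$ is tempered because \eqref{test} fails. The preceding proof gives an imaginary mode depending only on $x_1$, and Proposition~\ref{p:gauss}.iv applies.
\end{proof}

\subsection{Random conductances}

\begin{proof}[Proof of Theorem~\ref{t:random}.i]
We show that $D_k\to\infty$. Put $n:=2^k$. A shortest path from $Q_n$ to $\partial Q_{2n}$ begins with a self-avoiding path $\gamma$ of $n$ edges in $Q_{2n}$.

In the ergodic case put $W_e:=(1+\omega(e))^{(d-1)/2}$. Jensen's inequality gives
\[
D_k\ge\sum_{e\in\gamma}W_e^{-1/(d-1)}\ge\Big(n^{-d}\sum_{e\in\gamma}W_e\Big)^{-1/(d-1)}.
\]
For every $K$, the expression in brackets is at most
\[
Kn^{1-d}+n^{-d}\sum_{e\subset Q_{2n}}W_e\mathbf 1_{\{W_e>K\}}.
\]
By the ergodic theorem, this tends to zero almost surely as first $n\to\infty$ and then $K\to\infty$.

In the i.i.d.\ case choose $K$ with $\mathbb P(\omega(e)>K)\le(8d)^{-2}$. The probability that some such $\gamma$ has at least $n/2$ edges with $\omega(e)>K$ is at most $|Q_n|(2d)^n2^n(8d)^{-n}$, which is summable. So almost surely $D_k\ge\frac n2(1+K)^{-1/2}$ for large $k$.
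\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:random}.ii]
\emph{The environment.} Let $\zeta$ be a vector of $d$ independent Haar-distributed $2$-adic integers. The \emph{cells of level} $k\ge0$ are the open cubes
\[
(\zeta\bmod2^{k+1})+2^{k+1}\big(m+(0,1)^d\big),\qquad m\in\Z^d.
\]
A cell of level $k\ge1$ with centre $c$ contains $2^d$ cells of level $k-1$, its children, with centres $c+2^{k-1}\sigma$ for $\sigma\in\{\pm1\}^d$. Join $c$ to each of these centres by the lattice path that adjusts the first coordinate, then the second, and so on. The union is a tree $\mathcal T(c)$ inside the cell, with $O(2^k)$ edges. We say that these edges have level $k$ and give them conductance $4^k$. All remaining edges get conductance zero.

The tree $\mathcal T(c)$ meets a child with centre $c'$ only in a segment parallel to $e_d$ and ending at $c'$. Since $d\ge2$, this segment lies in the hyperplane $x_1=c_1'$. That hyperplane meets $\mathcal T(c')$ only at $c'$ and misses all smaller cells. So the trees are glued only at centres, and they form a forest in which each vertex $x$ has one parent $x^+$ and finitely many descendants. Moreover, an edge with an endpoint in a cell of level $k$ has level at most $k+1$.

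By the Borel--Cantelli lemma, for all large $k$ the box $Q_{2^{k/2}}$ lies in a single cell of level $k$. Call its centre $c_k$. Every vertex of the forest in this box is a descendant of $c_{k+1}$. In particular, the forest is a single tree $\Cl$.

The law of $\omega$ is translation-invariant and ergodic, being a factor of the translation action on $\zeta$. A given edge has level $k$ with probability $O(2^{-k(d-1)})$, which gives the tail bound. The line of ancestors of any vertex contains at most $d2^{k-1}$ edges of level $k$. Hence $G(x,x)\le\sum_kd2^{k-1}4^{-k}$ is bounded.

Suppose that in every coordinate of $\zeta$ the binary digits of $2^{k+1}$ and $2^{k+2}$ are $0$ and $1$, respectively. Then $Q_{2^{k+1}}$ lies in a cell of level $k+2$. Its conductances are at most $4^{k+3}$, so $D_k\ge1/9$. These $k$ almost surely have density $4^{-d}$, and Assumption~\ref{A} follows from Proposition~\ref{p:metric}.

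\emph{An imaginary mode.} Let $\Delta_x\ge0$ be the Laplacian of the finite tree formed by $x$ and its descendants. Let $\mu$ be its spectral measure at $x$, and put $Y_x(z):=\big(\int(z+\lambda)^{-1}\mu(\dd\lambda)\big)^{-1}$. Given $h(x)$, the equations $Lh=ih$ at the strict descendants of $x$ have a unique solution. It is bounded by $|h(x)|$, because $|h|$ is subharmonic. The equation at $x$ then reads
\begin{equation}\label{parent}
h(x^+)=\Big(1+\frac{Y_x(i)}{\omega(x,x^+)}\Big)h(x).
\end{equation}
Starting with the value one at some $c_k$ and moving through its ancestors, we obtain a non-zero solution $h$ on $\Cl$.

Adding the moduli of the real and imaginary parts, we find
\[
\sqrt2\,\Big|\int\frac{\mu(\dd\lambda)}{i+\lambda}\Big|\ge\int\frac{1+\lambda}{1+\lambda^2}\,\mu(\dd\lambda)\ge\int\frac{\mu(\dd\lambda)}{1+\lambda}.
\]
So $|Y_x(i)|\le\sqrt2\,Y_x(1)$, and $Y_x(1)=\min\{\langle f,(1+\Delta_x)f\rangle: f(x)=1\}$. Suppose that $\{x,x^+\}$ has level $k\ge2$, and take $f:=(1-2^{2-k}\dist(x,\cdot))^+$ with the tree distance. Its support lies in one tree of level $k$ and the trees of the $2^d$ children. It thus has $O(2^k)$ vertices, and the conductances there are at most $4^k$. Hence $Y_x(1)=O(2^k)$, and the factor in \eqref{parent} is $1+O(2^{-k})$.

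There are $O(2^k)$ such factors at level $k$, so $|h(c_k)|\le C^k$. Therefore $|h|\le C^{k+1}$ on $Q_{2^{k/2}}$ for large $k$, and $h$ is tempered. Proposition~\ref{p:gauss}.iv completes the proof.
\end{proof}

\section{Non-reversibility without imaginary modes}\label{s:counter}

We prove Theorem~\ref{t:spectral}.ii for $d=2$. In higher dimensions, place the same graph in a coordinate plane.

A half-line with conductances $n^2$ carries a polynomially growing solution of $Lh=i\theta h$ for each $\theta$. We attach paths that pick up this solution far away and carry a large value back towards the origin, so that it is no longer tempered. The values are tuned so that, in a random superposition of countably many frequencies, they cancel with high probability.

\subsection{The graph}
Integers $1=m_0<R_1<m_1<R_2<\cdots$ will be chosen inductively. The following edges have positive conductance.
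\begin{itemize}
\item The \emph{spine} is the path $\{(n,0):n\ge1\}$. The edge between $(n-1,0)$ and $(n,0)$ has conductance $n^2$.
\item The $n$-th \emph{tooth} is the path $\{(n,-k):k\ge1\}$, with all conductances equal to $n^2$. It is attached to $(n,0)$ by an edge of conductance $V:=35/4$.
\item For $j\ge1$, the $j$-th \emph{probe} is the path that comes from $-\infty$ along the row $x_2=j$ to $(m_{j-1},j)$, descends to $(m_{j-1},1)$, and follows the row $x_2=1$ to $(m_j-1,1)$. We label its vertices by $n=x_1-x_2+1$, which runs through the integers below $m_j$. The edge between labels $n-1$ and $n$ has conductance $36n^2$ if $n\ge1$, and $(1+|n|)^{3/2}$ if $n\le0$.
\item The $j$-th probe is joined to the spine by at least one \emph{link} $\{(n,0),(n,1)\}$, of conductance $\epsilon_n\in(0,1]$. Its links have positions $n=2^lR_j<m_j$ with $l\ge0$.
\end{itemize}
The probes are disjoint and their labels satisfy $|n|\le|x_1|+|x_2|$. Hence $\pi(x)=O(|x|^2)$. The resistance to infinity is bounded on the spine, bounded on the probes (go to the left), and at most linear on the teeth. So $G$ is tempered. The vertex with label $0$ on the $j$-th probe lies within distance $2j$ of the origin.

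Let $\mathcal G_j$ be the graph with only the first $j$ probes. Let $\Cl_j$ consist of these probes, the spine vertices with $n<m_j$, and their teeth. The only outside neighbour of $\Cl_j$ is $(m_j,0)$. On the spine we write $h(n)$ for $h(n,0)$.

\subsection{Admissible solutions}
Let $\theta>0$; negative $\theta$ follow by conjugation. Call a solution of $Lh=i\theta h$ \emph{admissible} if it is square summable on each tooth and on each probe.

Every tempered solution is admissible. Indeed, on the $n$-th tooth it is a combination of $r_n^k$ and $r_n^{-k}$, where $r_n+r_n^{-1}=2+i\theta/n^2$ and $|r_n|<1$. On the labels $n\le0$ of a probe, the recurrence has a two-dimensional solution space, which contains a non-zero square summable solution. It also contains the solution that is reflected at $0$. The latter is not tempered, by Theorem~\ref{t:growth}.i and Lemma~\ref{l:local} applied to this half-line. So every tempered solution is a multiple of the square summable one.

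At a vertex where the equation holds and $h\ne0$, the function $|h|$ is strictly subharmonic. Hence square summable solutions obey the maximum principle. In particular, the Dirichlet problem with finitely many boundary vertices has exactly one square summable solution, and it is given by the resolvent. An admissible solution is therefore determined on $\Cl_j$ by $h(m_j)$. On $\mathcal G_j$ it is then determined everywhere by the recurrence along the spine. So the admissible solutions on $\mathcal G_j$ form a line, spanned by the solution with $h(m_j)=1$, which is pointwise continuous in $\theta$. On the full graph they form a space of dimension at most one.

We need the asymptotics of recurrences of the form
\begin{equation}\label{recurrence}
(n+1)^2\big(f(n+1)-f(n)\big)-n^2\big(f(n)-f(n-1)\big)=\big(\sigma^2-\tfrac14+O(n^{-1})\big)f(n),
\end{equation}
where $\re\sigma>0$. The vector $U_n:=\big(f(n),\,n(f(n)-f(n-1))\big)^{\mathsf T}$ satisfies
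\[
U_{n+1}=\Big(I+\frac1n\begin{pmatrix}0&1\\ \sigma^2-\frac14&-1\end{pmatrix}+O(n^{-2})\Big)U_n,
\]
and the matrix has the eigenvalues $\mu_\pm=-\frac12\pm\sigma$. After diagonalisation this is a summable perturbation of a diagonal system with a dichotomy. The discrete Levinson theorem \cite{BL} gives a fundamental system
\begin{equation}\label{levinson}
U_n^\pm=n^{\mu_\pm}\big((1,\mu_\pm)^{\mathsf T}+o(1)\big).
\end{equation}
Below, the coefficients depend continuously on $\theta$ in a compact set and the $O$-terms are uniform. The contraction that produces \eqref{levinson} is then uniform as well, so $U^\pm$ are continuous in $\theta$ and the $o(1)$ is uniform. In particular, for large $n'$ the transfer matrix from $n'$ to $n\ge n'$ has norm $O((n/n')^{\re\mu_+})$.

Put
\[
s:=\sqrt{9+i\theta},\qquad\beta:=s-\tfrac12,\qquad\kappa:=\beta-\tfrac12-\tfrac s6=\tfrac56s-1.
\]
For an admissible solution, $h(n,-1)=Vh(n)/(V+i\theta+n^2(1-r_n))=O(n^{-1})h(n)$, because $1-r_n\sim\sqrt{i\theta}/n$. Thus, away from the links, $h$ satisfies \eqref{recurrence} with $\sigma=s$ on the spine, and with $\sigma=s/6$ on the positive labels of a probe. From $(\re s)^2=(9+\sqrt{81+\theta^2})/2$ and $2\re s\im s=\theta$ we obtain
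\begin{equation}\label{numbers}
\begin{gathered}
\re\kappa>\tfrac32\text{, and $\re\kappa$ is strictly increasing in }\theta>0;\\
\re\kappa<2,\quad\re\beta<3,\quad0<\im\kappa<1\qquad\text{for }\theta\in[1,3].
\end{gathered}
\end{equation}

\subsection{Adding one probe}

\begin{lemma}\label{l:probe}
Suppose that $\mathcal G_{j-1}$ is given. Let $J\subset(0,\infty)$ be a compact interval containing $[1,3]$, and let $(h^-_\theta)_{\theta\in J}$ be a continuous family of non-zero admissible solutions on $\mathcal G_{j-1}$. Let $S\subset[1,3]$ be finite, and let $z_\theta\in\CC$ for $\theta\in S$.

For all large $R$ one can choose the $j$-th probe and its links, with $R_j=R$, so that $\mathcal G_j$ carries a continuous family $(h_\theta)_{\theta\in J}$ of admissible solutions that agree with $h_\theta^-$ on $\Cl_{j-1}\cup\{(m_{j-1},0)\}$. Moreover, if $y_\theta$ denotes the restriction of $h_\theta$ to the new probe, then as $R\to\infty$:
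\begin{enumerate}[i.]
\item $y_\theta(0)\to z_\theta$ for $\theta\in S$;
\item $|y_\theta(0)|\to\infty$ uniformly on compact subsets of $J\setminus S$;
\item $R^{-2}\sup_n|y_\theta(n)|\to0$ and $\sup_nn^{-3}|h_\theta(n)-h^-_\theta(n)|\to0$, uniformly for $\theta\in[1,3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
All estimates are uniform in $\theta\in J$, and constants do not depend on $R$.

\emph{Step 1: a polynomial with positive coefficients.} Put $w_\theta:=2^{\kappa}$. By \eqref{numbers}, $|w_\theta|$ exceeds one and is strictly increasing, and $\im w_\theta>0$ for $\theta\in S$. By P\'olya's theorem \cite[Theorem~56]{HLP}, a real polynomial that is positive on $[0,\infty)$ has strictly positive coefficients after multiplication by a high power of $1+w$. So for some $K$,
\[
\Pi(w):=(1+w)^K\prod_{\theta\in S}(w-w_\theta)(w-\overline{w_\theta})=\sum_{l=0}^Db_lw^l\qquad\text{with all }b_l>0.
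\]
Comparing moduli, we see that $\Pi(w_\theta)=0$ exactly for $\theta\in S$. The links will be placed at $n_l:=2^lR$ for $0\le l\le D$.

\emph{Step 2: the length of the probe.} By the maximum principle, $|h^-_\theta(n)|$ is bounded away from zero for $n\ge m_{j-1}$. So \eqref{levinson} gives $h_\theta^-(n)\sim A_1(\theta)n^\beta$, with $A_1$ continuous and nowhere zero.

Consider the probe without links, and let $g_\theta$ be the square summable solution of $(i\theta-L)g=\mathbf 1_0$ on it. First let the labels run through all of $\Z$. Then $g_\theta(0)\ne0$ by the spectral theorem, and the solution of order $n^{-1/2+s/6}$ is not square summable. Hence $g_\theta(n)\sim A_2(\theta)n^{-1/2-s/6}$ as $n\to+\infty$, with $A_2$ continuous and nowhere zero.

As $m_j\to\infty$, the function $g_\theta$ of the probe ending at $m_j-1$ converges to this one, at each vertex and uniformly in $\theta$. Indeed, these functions have $\ell^2$-norm at most $1/\theta$, and any pointwise limit along convergent values of $\theta$ is the unique square summable solution on $\Z$. We can therefore choose $m_j=m_j(R)>n_D$ so large that, for the truncated probe,
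\begin{equation}\label{response}
g_\theta(n_l)=O(R^{-1/2-\re s/6}),\qquad h_\theta^-(n_l)g_\theta(n_l)=A(\theta)R^\kappa a_l^R(\theta),
\end{equation}
where $A:=A_1A_2$ and $a_l^R(\theta)\to w_\theta^l$ as $R\to\infty$.

\emph{Step 3: the link conductances.} Consider the real-linear maps
\[
\R^{D+1}\to\CC^S,\qquad(t_l)_l\mapsto\Big(\sum_lt_la_l^R(\theta)\Big)_{\theta\in S}.
\]
Their limit evaluates a real polynomial of degree at most $D$ at the points $w_\theta$, $\theta\in S$. It annihilates $(b_l)$. It is surjective by Lagrange interpolation, since $D\ge2|S|$ and the points $w_\theta,\overline{w_\theta}$ are all distinct. As $R^{1-\kappa}\to0$, we find real numbers $b_l^R\to b_l$ with
\[
\sum_lb_l^Ra_l^R(\theta)=z_\theta A(\theta)^{-1}R^{1-\kappa},\qquad\theta\in S.
\]
Put $\epsilon_{n_l}:=b_l^R/R$. For large $R$ these numbers lie in $(0,1]$.

\emph{Step 4: the coupled system.} Let $h\ne0$ be admissible on $\mathcal G_j$, and let $y$ be its restriction to the new probe. On the old graph, up to the spine vertex $R$, we have $h=\alpha h_\theta^-$ for some $\alpha\in\CC$. Put $h^*:=\max_l|h(n_l)|$. With $L$ the generator of the probe without links, $(i\theta-L+\epsilon)y=\epsilon h$. By self-adjointness,
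\begin{equation}\label{ybound}
\norm y_{\ell^2}\le\theta^{-1}\norm{\epsilon h}_{\ell^2}\le CR^{-1}h^*.
\end{equation}
On the spine, the $l$-th link adds the term $\epsilon_{n_l}(h(n_l)-y(n_l))=O(R^{-1}h^*)$ to \eqref{recurrence}. This changes $U_{n_l+1}$ by $O(R^{-2}h^*)$. The bound on the transfer matrix gives
\begin{equation}\label{hbound}
|h(n)-\alpha h_\theta^-(n)|\le CR^{-2}(n/R)^{\re\beta}h^*,\qquad n\ge R.
\end{equation}
For large $R$ it follows that $h^*\le C|\alpha|R^{\re\beta}$. So $\alpha=0$ would force $h=0$, and we may normalise $\alpha=1$. This defines the continuous family $h_\theta$. Assertion iii follows from \eqref{ybound}, \eqref{hbound} and \eqref{numbers}.

Finally, $y_\theta(0)=\sum_l\epsilon_{n_l}(h_\theta(n_l)-y_\theta(n_l))g_\theta(n_l)$, by symmetry of the resolvent kernel. Here $h_\theta(n_l)-y_\theta(n_l)=h_\theta^-(n_l)+O(R^{\re\beta-1})$. By \eqref{response},
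\[
y_\theta(0)=A(\theta)R^{\kappa-1}\Big(\sum_lb_l^Ra_l^R(\theta)+O(R^{-1})\Big).
\]
For $\theta\in S$ this equals $z_\theta+O(R^{\re\kappa-2})$, which proves i. The bracket converges uniformly to $\Pi(w_\theta)$ and $\re\kappa>3/2$, which proves ii.
\end{proof}

\subsection{The stationary measure}

\begin{proof}[Proof of Theorem~\ref{t:spectral}.ii]
\emph{Step 1: the induction.} Let
\[
E_j:=\{k2^{-j}:k\in\Z,\ |k|<2^j\},\qquad E:=\bigcup_{j\ge0}E_j,\qquad J_j:=\big[\tfrac1{j+1},\,j+3\big].
\]
Start with the admissible solutions $h_\theta^0$ on $\mathcal G_0$, for $\theta\in J_0=[1,3]$, normalised by $h^0_\theta(1)=1$. Put $c_0:=1$ and $R_0:=1$.

At stage $j\ge1$, first choose numbers $c_q>0$, $q\in E_j\setminus E_{j-1}$, with sum at most $2^{-j}R_{j-1}^{-2}$. Extend $(h_\theta^{j-1})$ to a continuous family of non-zero admissible solutions for $\theta\in J_j$. Apply Lemma~\ref{l:probe} with $S=2+E_j$ and $z_{2+q}=2^{j/2}(1-q^2)/c_q$. For large $R_j$, the new solutions $h^j_\theta$ and their restrictions $y^j_\theta$ to the $j$-th probe satisfy
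\begin{align}
&\big|y^j_{2+q}(0)-2^{j/2}(1-q^2)/c_q\big|\le1&&\text{for }q\in E_j,\label{Pa}\\
&|y^j_\theta(0)|\ge2^j&&\text{for }\theta\in J_j,\ \dist(\theta-2,E_j)\ge2^{-j-2},\label{Pb}\\
&|y^j_\theta|\le R_j^2,\quad|h^j_\theta-h_\theta^{j-1}|(n)\le2^{-j}n^3&&\text{for }\theta\in[1,3].\label{Pc}
\end{align}
Later stages do not change the values on $\Cl_j$. So for every $\theta>0$ we obtain a non-zero admissible solution $h_\theta$ on the full graph. For $\theta\in[1,3]$ we have $h_\theta(1)=1$ and $|h_\theta(n)|\le Cn^3$. By the maximum principle, the same bound holds on the $n$-th tooth. Note also that
\begin{equation}\label{tail}
\sum_{q\in E}c_q\le2,\qquad\sum_{q\notin E_j}c_q\le R_j^{-2}.
\end{equation}

\emph{Step 2: there is no imaginary mode.} An imaginary mode with $\theta>0$ would be a multiple of $h_\theta$. If $\theta-2\in E$, then \eqref{Pa} gives $|y^j_\theta(0)|\ge c\,2^{j/2}$ for large $j$.

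If $\theta-2\notin E$, then \eqref{Pb} applies for infinitely many $j$. Otherwise there would be points $q_j\in E_j$ with $|\theta-2-q_j|<2^{-j-2}$ for all large $j$. Then $|q_j-q_{j+1}|<2^{-j-1}$, so $q_j=q_{j+1}$, and $\theta-2$ would belong to $E$.

In both cases $h_\theta$ is exponentially large in $j$ at a vertex within distance $2j$ of the origin, for infinitely many $j$. So $h_\theta$ is not tempered.

\emph{Step 3: a tempered superposition.} Let $(\varphi_j)_{j\ge0}$ be Haar distributed on the compact group of sequences in $\R/2\pi\Z$ with $2\varphi_{j+1}=\varphi_j$. Each $\varphi_j$ is uniform. For $q=k2^{-j}\in E$, the variable $\Xi_q:=\e^{ik\varphi_j}$ does not depend on the representation of $q$. Define
\[
W(t):=\sum_{q\in E}c_q\,\Xi_q\,\e^{iqt}h_{2+q},\qquad t\in\R.
\]
The series converges absolutely at each vertex, and $\e^{2it}W(t)$ solves the heat equation. A time shift by $t$ corresponds to the group translation $\varphi_j\mapsto\varphi_j+2^{-j}t$, so $W$ is stationary.

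We claim that $W$ is almost surely locally tempered. On the spine and the teeth this follows from Step 1. On the labels $n>R_j$ of the $j$-th probe, \eqref{Pc} and \eqref{tail} give $|W|\le2n^2$.

On the labels $n\le R_j$ we have $y_\theta^j(n)=y^j_\theta(0)f_\theta(n)$. Here $f_\theta$ is the solution on the bi-infinite probe without links that is square summable at $-\infty$ and has $f_\theta(0)=1$; it does not depend on $j$. It extends holomorphically to $\re\theta>0$, and $|f_\theta(n)|\le C\jap n^C$ locally uniformly there. For $n\le0$ this is the resolvent bound, and for $n>0$ it follows from $U_{n+1}=(I+O(n^{-1}))U_n$. By Cauchy's estimates, $F_n(q):=(1-q^2)f_{2+q}(n)$ has $C^2$-norm at most $C\jap n^C$ on $[-1,1]$. By \eqref{Pa}, \eqref{Pc} and \eqref{tail}, the value of $W(t)$ at the label $n\le R_j$ of the $j$-th probe is
\[
2^{j/2}\sum_{|k|<2^j}F_n(k2^{-j})\e^{ik\psi_j}+O(\jap n^C),\qquad\psi_j:=\varphi_j+2^{-j}t,
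\]
with constants independent of $j$ and $t$.

Extend the sequence $F_n(k2^{-j})$ by zero to all $k\in\Z$. Since $F_n(\pm1)=0$, the moduli of its second differences sum to at most $C2^{-j}\jap n^C$. Two summations by parts therefore bound the first term by
\[
C\jap n^C\,2^{-j/2}\,|1-\e^{i\psi_j}|^{-2}.
\]
By the Borel--Cantelli lemma, almost surely $|1-\e^{i\varphi_j}|\ge j^{-2}$ for large $j$. For every $T$ the last display is then at most $C\jap n^C$, for $|t|\le T$ and all large $j$. For the finitely many other $j$ we bound the sum term by term. This proves the claim.

\emph{Step 4: conclusion.} For $\alpha\in\R$ let $u_\alpha(t):=\re(\e^{i(\alpha+2t)}W(t))$. By Lemma~\ref{l:wellposed}, $u_\alpha(t)=P_tu_\alpha(0)$ for $t\ge0$. At the vertex $(1,0)$, this is an absolutely convergent trigonometric series in $t$ with a non-zero coefficient at frequency $2$. It is not constant, so $u_\alpha(0)$ is not harmonic.

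If $\alpha$ is uniform on $[0,2\pi]$ and independent of $W$, then the law $\varrho$ of $u_\alpha(0)$ is invariant under all $P_t$. By Proposition~\ref{p:gauss}.iii, $\varrho*\Nor(0,G)$ is stationary and not reversible. If instead $\alpha=0$, then the law of $u_0(t)$ is $\pi$-periodic in $t$, and its mean at $(1,0)$ is $\cos2t$. Convolution with $\Nor(0,G)$ gives a non-constant periodic orbit of laws for \eqref{sde}. Thus $\omega$ is oscillating.
\end{proof}

\end{document}
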